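\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\title{Steady Flow Past a Heated Body under Uniform Gravity:\\ Non-Existence of Leray Solutions and\\ Existence of Flows with a Buoyant Wake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady Boussinesq equations with constant gravity outside a three-dimensional body. We first prove that, if the body is heated, there is no solution with finite Dirichlet integral, whatever the size of the data and the velocity at infinity. We then show that, for a vertical stream, a solution nevertheless exists for every smooth body and all Reynolds and Prandtl numbers, provided the Grashof number is small. Its far field is a nonlinear self-similar wake, determined by the heat flux, along which the velocity does not return to that of the stream.
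\end{abstract}

\section{Introduction}
A warm body placed in a stream of viscous liquid leaves behind it a wake that is pushed upward by buoyancy. This is a basic configuration in the theory of heat transfer; see, e.g., \cite{GJMS,HG}. In the Boussinesq approximation its steady states are governed by
\begin{equation}\label{B}
\begin{gathered}
u\cdot\nabla u=\Delta u-\nabla p+\theta e_3,\qquad \Div u=0,\qquad u\cdot\nabla\theta=\kappa\Delta\theta\quad\text{in }\Omega,\\
u=0,\quad \theta=\theta_*\quad\text{at }\partial\Omega,\qquad \lim_{|x|\to\infty}\theta(x)=0,
\end{gathered}
\end{equation}
together with the requirement that $u$ approach, in some sense, a constant vector $u_\infty$. Here $\Omega\subset\R^3$ is the exterior of the body, $e_3$ points upward, $\theta$ is the excess temperature, and $1/\kappa>0$ is the Prandtl number. If $u_\infty\ne0$ we may choose the units so that $|u_\infty|=1$. The diameter of the body is then the Reynolds number ${\rm Re}$, and $\theta_*$ has size ${\rm Gr}/{\rm Re}^3$, with ${\rm Gr}$ the Grashof number.

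The isothermal case is classical. Leray \cite{Le} constructed solutions with finite Dirichlet integral for data of any size. By the work of Finn \cite{Fi} and Babenko \cite{Ba}, when $u_\infty\neq0$ they converge uniformly to $u_\infty$ and have a linear (Oseen) far field; see \cite[Chapter X]{GaB}. Convection in exterior domains has also been studied by several authors \cite{CKM,Hi,HY,NR,Oe}, and so has, more recently, the steady problem in the whole space \cite{ACJ,Ja}.

In these works on convection, however, the gravitational field \emph{decays at infinity}, the model case being the Newtonian field of the body. Buoyancy can then be controlled by the standard estimates. This leaves out \emph{uniform} gravity, which is the situation met in the laboratory. The difficulty is that the temperature in the wake is of order $1/x_3$ on a cross-section of area $x_3$, so that the total buoyant force is infinite. For uniform gravity there are matched expansions at small Reynolds and Grashof numbers \cite{HG}, and similarity solutions of the boundary-layer equations \cite{Af,RD}. For the Cauchy problem, a non-zero total heat is known to make the kinetic energy grow without bound \cite{BS}. We are not aware of any theorem asserting or denying the solvability of \eqref{B} for a heated body.

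The objective of this paper is to prove two such theorems. The first (Theorem \ref{T1}) settles the question in Leray's class, for arbitrary data: if $\theta_*\ge0$ and $\theta_*\not\equiv0$, then \eqref{B} has \emph{no} solution with $\nabla u\in L^2(\Omega)$. The second (Theorem \ref{T2}) shows that solutions exist outside that class. For $u_\infty=e_3$, every body, and all Reynolds and Prandtl numbers, \eqref{B} is solvable for sufficiently small $\theta_*$ of any sign, and
\[
u\sim\big(1+W(\xi)\big)e_3,\qquad \theta\sim\Theta(\xi)/|x|,\qquad \xi=\tfrac12(|x|-x_3).
\]
The profiles $W,\Theta$ solve the nonlinear similarity equations of boundary-layer theory, and depend only on $\kappa$ and on the heat flux $Q$. Since $W(0)\neq0$ when $Q\neq0$, the velocity attains its limit outside the wake, but not inside it.

The main step in the existence proof is to write $u=e_3+ae_3+w$. The scalar $a$ carries the buoyancy; it is confined to the wake but does not decay along it. The field $w$ carries the pressure; it decays but is not confined. The momentum equation thus becomes two coupled equations posed in different spaces, a technique that Galdi \cite{GaH} applied to the mean and the oscillatory part of a time-periodic flow. The nonlinear terms are scale-critical in our spaces and are not compact, but near the isothermal flows they are the sum of a compact map and a contraction. A degree argument therefore applies, and no smallness or non-degeneracy of the isothermal flows is needed. To identify the far field we subtract a self-similar flow with the same flux, as Korolev and \v{S}ver\'ak \cite{KS} did with Landau's solutions.

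Section 3 contains the non-existence theorem. Sections 4 and 5 deal with the linear problem and with the wake, and Section 6 with existence.

\section{Notation}
$\Omega$ is a connected open set of class $C^\infty$, the complement of the closure of a bounded open set $\Omega_0$ containing the origin. $B_R$ is the ball $\{|x|<R\}$. We fix $R_*\ge1$ with $\overline{\Omega_0}\subset B_{R_*}$, and a smooth function $0\le\eta\le1$ that vanishes near $\overline{\Omega_0}$ and equals $1$ outside $B_{R_*}$. The datum $\theta_*$ is smooth, and solutions of \eqref{B} are understood to be smooth in $\overline\Omega$. The norm of $L^q(A)$ is $\|\cdot\|_{q,A}$, and $c$ denotes positive constants that may change from line to line.

For a solution of \eqref{B}, the \emph{heat flux} is
\begin{equation}\label{Q}
Q:=\int_{\partial B_R}(\theta u-\kappa\nabla\theta)\cdot n=-\int_\Omega\theta\,(u\cdot\nabla\chi+\kappa\Delta\chi).
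\end{equation}
Here $R\geq R_*$ is arbitrary, and $\chi$ is any function in $C_0^\infty(\R^3)$ equal to $1$ in $B_{R_*}$.

We write $x=(x',x_3)$, and likewise for vector fields, and set
\[
r=|x|,\qquad s=r-x_3,\qquad \sigma=1+s,\qquad L_\kappa=\partial_3-\kappa\Delta .
\]
The function $s$ is subadditive and satisfies
\begin{equation}\label{s}
|x'|^2\le2rs,\qquad |\nabla s|^2=2s/r,\qquad\partial_3s=-s/r,\qquad\Delta s=2/r .
\end{equation}
For a multi-index $\alpha$ we put $[\alpha]=\frac12(\alpha_1+\alpha_2)+\alpha_3$. Since $s$ is homogeneous of degree one and equals $|x'|^2/(r+x_3)$ for $x_3>0$, we have
\begin{equation}\label{ds}
|\partial^\alpha s|\le c(\alpha)\,\sigma\,r^{-[\alpha]}\qquad (r\ge1).
\end{equation}

For \emph{dyadic} $R\in\{1,2,4,\dots\}$ let $S_1=B_2$ and $S_R=\{R/2<r<2R\}$ if $R\geq2$. Let $\{\zeta_R\}$ be a smooth partition of unity with $\zeta_R=0$ outside $S_R$ and $|\partial^\alpha\zeta_R|\le c(\alpha)R^{-|\alpha|}$. On $\partial B_r$ the area element is $2\pi r\,ds$, so that
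\begin{equation}\label{int}
\int_{S_R}\sigma^{-q}\le c(q)R^2\qquad(q>1).
\end{equation}
For $k\in\{0,1,2\}$, $\mu\ge0$ and $N\in\{0,1\}$, we let $A^k_{\mu,N}$ be the Banach space with norm
\[
\|f\|_{k,\mu,N}=\sup_{R\ \rm dyadic}\ \sum_{|\alpha|\le k}R^{\mu+[\alpha]-\frac12}\,\|\sigma^N\partial^\alpha f\|_{4,S_R}.
\]
The space $A^k_{\mu,N}(\Omega)$ is defined with $S_R\cap\Omega$ in place of $S_R$. Clearly $\partial_1,\partial_2$ map $A^{k+1}_{\mu,N}$ into $A^k_{\mu+1/2,N}$, and $\partial_3$ maps it into $A^k_{\mu+1,N}$. Moreover,
\begin{equation}\label{emb}
\|f\|_{1,S_R}\le cR^{2-\mu}\|f\|_{0,\mu,1},\qquad |f(x)|\le c\,(1+r)^{-\mu}\sigma^{-N}\|f\|_{1,\mu,N}.
\end{equation}
The first inequality follows from \eqref{int} and H\"older's inequality. The second is the embedding $W^{1,4}(\R^3)\subset L^\infty$, applied to $\zeta_R\sigma^Nf$ in the variables $(R^{-1/2}x',R^{-1}x_3)$. It involves only the shells that contain $x$.

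\begin{remark}\label{R1}
By \eqref{int}, $f\in A^k_{\mu,N}$ whenever $|\partial^\alpha f|\le c(1+r)^{-\mu-[\alpha]}\sigma^{-N-1/2}$ for $|\alpha|\le k$.
\end{remark}

\begin{remark}\label{R2}
The symbols of $L_\kappa$ and $\Delta$ vanish only at the origin. Hence a tempered solution of $L_\kappa h=0$ in $\R^3$ is a polynomial, and so is a tempered field $h$ with $\Div h=0$ and $\curl L_1h=0$. No non-zero polynomial belongs to $A^0_{\mu,N}+L^q$, $q<\infty$. All the representation formulas below are justified in this way.
\end{remark}

\section{Non-Existence of Solutions with Finite Dirichlet Integral}
In this section $(u,p,\theta)$ solves \eqref{B} with $\theta_*\ge0$, $\theta_*\not\equiv0$. We fix $\psi\in C_0^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ in $[-1,1]$. Our first lemma makes no use of the momentum equation.

\begin{lemma}\label{L31}
We have $\theta>0$ in $\Omega$, $Q>0$, and $|\{\theta>t\}|\le c\,t^{-3}$ for all $t>0$.
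\end{lemma}
\begin{proof}
The maximum principle gives $\theta>0$. Extend $u$ by zero and put $\tilde\theta=\eta\theta+1-\eta$, which is positive in $\R^3$. Then $f:=u\cdot\nabla\tilde\theta-\kappa\Delta\tilde\theta$ belongs to $C_0^\infty(\R^3)$, and $\int f=Q$. Testing with the compactly supported function $\varphi_t=\min\{(\tilde\theta-t)_+,t\}$ we get
\[
\kappa\|\nabla\varphi_t\|_2^2=\int f\varphi_t .
\]
For small $t$ the left side is positive and the right side equals $tQ$, so $Q>0$. For every $t$, Sobolev's inequality gives $t^2|\{\tilde\theta>2t\}|^{1/3}\le c\,t\|f\|_1$. Since $\theta$ is bounded and equals $\tilde\theta$ outside $B_{R_*}$, the lemma follows.
\end{proof}

Suppose now that $\nabla u\in L^2(\Omega)$. Then $v:=u-u_\infty\in L^6(\Omega)$ for some constant vector $u_\infty$ \cite[\S II.6]{GaB}. Since $\theta$ is bounded, interior regularity shows that $v$ is uniformly continuous. Thus $v(x)\to0$ as $|x|\to\infty$.

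\begin{lemma}\label{L32}
If $\nabla u\in L^2(\Omega)$, then for all large $R$
\[
\|\theta\|_{1,\Omega\cap B_R}\le cR,\qquad \|\theta\|_{6/5,\Omega\cap B_R}\le cR^{3/4}.
\]
\end{lemma}
\begin{proof}
The second bound follows by interpolation between the first and the weak $L^3$ bound of Lemma \ref{L31}.

Assume $b:=|u_\infty|>0$. Put $t=x\cdot u_\infty/b$, and choose $R_1\geq R_*$ such that $|v|\le b/8$ for $r\ge R_1$. In that region
\[
u\cdot\nabla(t-r/4)\ge b/2,\qquad u\cdot\nabla(t+r/2)\ge b/4 .
\]
With $\lambda=b/(4\kappa)$, the function $e^{\lambda(t-r/4)}$ is therefore a supersolution of the equation for $\theta$, and $\theta\le c\,e^{\lambda(t-r/4)}$. Let $\chi=e^{-(t+r/2)/R}$, with $R$ large. Considering $t\ge0$ and $t\le0$ separately, we see that $\theta\chi$ decays exponentially. Furthermore,
\[
-u\cdot\nabla\chi-\kappa\Delta\chi\ge b\chi/(8R)\qquad(r\ge R_1).
\]
We multiply the equation for $\theta$ by $\chi$ and integrate over $\{r>R_1\}$. The terms at $r=R_1$ are bounded independently of $R$, so $\int_{r>R_1}\theta\chi\le cR$. This proves the first bound.

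Assume next $u_\infty=0$. Put $K=R^3$, $h(y)=\psi(|y|/K)\,y/(1+|y|^2)$ for $y\in\R^2$, and
\[
\varphi(x)=\big(-\psi'(x_3/R)\,h(x'/R),\ \psi(x_3/R)\,(\Div h)(x'/R)\big).
\]
This field is solenoidal, and $\|\varphi\|_\infty\le c$, $\|\varphi\|_3\le cR$, $\|\nabla\varphi\|_2\le c(R\log R)^{1/2}$. Testing the momentum equation with it, and using $u\cdot\nabla u\in L^{3/2}$, we find $\int_\Omega\theta\varphi_3\le cR$. On the other hand, $\varphi_3\ge\frac12$ in $B_R$ and $\varphi_3\ge-cK^{-2}$ everywhere. The support of $\varphi$ has volume at most $cK^2R^3$. By Lemma \ref{L31}, the negative part of $\theta\varphi_3$ thus has integral at most $cK^{-2}(K^2R^3)^{2/3}=c$. The first bound follows again.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{T1}
Let $\kappa>0$, $\theta_*\ge0$ and $\theta_*\not\equiv0$. Then \eqref{B} has no solution with $\nabla u\in L^2(\Omega)$.
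\end{theorem}
\begin{proof}
We show that such a solution would have $Q=0$, contradicting Lemma \ref{L31}. If $u_\infty=0$, we take $\chi=\psi(r/R)$ in \eqref{Q}. Lemma \ref{L32} gives $|Q|\le c(R^{-1/4}\|u\|_6+R^{-1})\to0$.

If $u_\infty\ne0$, let $e$ be a unit vector orthogonal to both $u_\infty$ and $e_3$. Take orthonormal coordinates $y$, with $y_1$ along $e$ and $y_3$ along $u_\infty$. The symbol $\partial_3$ still denotes the vertical derivative. With $\rho=R^{3/4}$, set
\[
\Xi=y_1\,\psi(y_1/\rho)\,\psi(y_2/\rho)\,\psi(y_3/R),\qquad\chi=\partial_e\Xi,\qquad\Psi=u_\infty\cdot\nabla\Xi .
\]
In $B_\rho$ we have $\chi=1$ and $\Psi=0$. By \eqref{Q},
\[
-Q=\int\theta\,\partial_e\Psi+\int\theta\,v\cdot\nabla\chi+\kappa\int\theta\,\Delta\chi .
\]
By Lemma \ref{L32}, the last two terms are bounded by $c\|v\|_{6,\{r>\rho\}}+cR\rho^{-2}$, which tends to $0$. For the first term, we test the momentum equation with the solenoidal field $\varphi=(\partial_e\Psi)e_3-(\partial_3\Psi)e$:
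\[
\int\theta\,\partial_e\Psi=\int\big(\partial_ev_3-\partial_3(v\cdot e)\big)\,u_\infty\cdot\nabla\Psi+\int(v\cdot\nabla v)\cdot\varphi+\int\nabla v:\nabla\varphi .
\]
The support of $\Psi$ has volume at most $c\rho^2R$, and
\[
|u_\infty\cdot\nabla\Psi|\le c\rho R^{-2},\qquad|\varphi|\le cR^{-1},\qquad|\nabla\varphi|\le c(\rho R)^{-1}.
\]
The three integrals are therefore bounded by $c\|\nabla v\|_{2,\{r>\rho\}}$, $cR^{-1/6}$ and $cR^{-1/2}$, respectively. Letting $R\to\infty$ we obtain $Q=0$.
\end{proof}

\section{The Linear Problem}
From now on $u_\infty=e_3$. We look for a triple $U=(\theta,a,w)$, with $\theta,a$ scalar, and put
\[
v=ae_3+w,\qquad u=e_3+v .
\]
Given data $D=(F,f,g)$, consider the linear system
\begin{equation}\label{lin}
L_\kappa\theta=\Div F,\qquad L_1a=\theta+f,\qquad L_1w+\nabla\Pi=g,\qquad\Div w=-\partial_3a,
\end{equation}
and define the bilinear map
\[
\cN(U_1,U_2)=-\big(\theta_2v_1,\ \ v_1\cdot\nabla a_2,\ \ a_1\partial_3w_2+\curl w_2\times w_1\big).
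\]
We have $v\cdot\nabla v=(v\cdot\nabla a)e_3+a\partial_3w+\curl w\times w+\frac12\nabla|w|^2$. Consequently, \emph{if $U$ solves \eqref{lin} with $D=\cN(U,U)$, then $u$, $\theta$ and $p=\Pi-\frac12|w|^2$ solve the differential equations in \eqref{B}.}

For $\gamma\in\{0,\frac14\}$ we introduce the following spaces, with their natural norms:
\begin{align*}
X_\gamma&=\big\{U:\ \theta\in A^1_{1+\gamma,1},\ \ a\in A^2_{\gamma,1},\ \ w\in A^1_{1/2+\gamma,0},\ \ \curl w\in A^0_{1+\gamma,1}\big\},\\
Y_\gamma&=\big\{D:\ F'\in A^1_{3/2+\gamma,1},\ \ F_3,f\in A^1_{1+\gamma,1},\ \ g\in A^0_{3/2+\gamma,1}\big\}.
\end{align*}
Their counterparts on $\Omega$ are $X_\gamma(\Omega)$ and $Y_\gamma(\Omega)$. For dyadic $\Lambda\ge2R_*$, let $|U|_{\gamma,\Lambda}$ be the seminorm obtained by restricting all suprema to $R\ge\Lambda$, and let $\chi_\Lambda=\sum_{R\le2\Lambda}\zeta_R$.

In each product in $\cN$, or in its derivative where one is required, we estimate one factor by the second inequality in \eqref{emb} and the other in $L^4$. This shows that $\cN$ is bounded from $X_0(\Omega)\times X_0(\Omega)$ into $Y_0(\Omega)$, and that
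\begin{equation}\label{bil}
\|(1-\chi_\Lambda)\cN(U_1,U_2)\|_{Y_{\gamma_1+\gamma_2}}\le c\,|U_1|_{\gamma_1,\Lambda}\,|U_2|_{\gamma_2,\Lambda}\qquad(\gamma_1+\gamma_2\le\tfrac14),
\end{equation}
with $c$ independent of $\Lambda$.

To solve \eqref{lin} we need three lemmas. Let $G_\kappa$ be the convolution with the fundamental solution $E_\kappa=e^{-s/(2\kappa)}/(4\pi\kappa r)$ of $L_\kappa$. By \eqref{ds},
\begin{equation}\label{E}
\sigma\,|\partial^\alpha E_\kappa|\le c(\alpha)\,r^{-1-[\alpha]}e^{-s/(4\kappa)}\qquad(r\ge1).
\end{equation}

\begin{lemma}\label{L41}
Let $0\le\mu<1$ and $k\in\{0,1\}$. Then $G_\kappa:A^k_{\mu+1,1}\to A^{k+1}_{\mu,1}$ is bounded. Its restriction to the functions vanishing outside a fixed ball is compact.
\end{lemma}
\begin{proof}
Let $\|f\|_{k,\mu+1,1}=1$, and put $f_\rho=\zeta_\rho f$ for dyadic $\rho$. Then
\[
\|\sigma\partial^\beta f_\rho\|_4\le c\rho^{-\mu-\frac12-[\beta]}\quad(|\beta|\le k),\qquad\|f_\rho\|_1\le c\rho^{1-\mu}.
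\]
Fix a dyadic $R$ and $|\alpha|\le k+1$, and set $J_\rho=R^{\mu+[\alpha]-\frac12}\|\sigma\partial^\alpha G_\kappa f_\rho\|_{4,S_R}$. We must prove that $\sum_\rho J_\rho\le c$. Below, $x\in S_R$ and $y\in S_\rho$.

\smallskip
(i) $\rho\le R/16$. Here $|y|\le|x|/4$, and we claim that
\[
s(x)\le6\,s(x-y)+4\,s(y)\,|y|/|x| .
\]
Indeed, if $x_3-y_3\le|x-y|/2$ then $s(x-y)\ge3|x|/8$. Otherwise $x_3>0$, so that $s(x)\le2(|x'-y'|^2+|y'|^2)/|x|$, and we apply \eqref{s}. It follows that
\[
\sigma|\partial^\alpha G_\kappa f_\rho|\le c\,K*|f_\rho|+c\,(\rho/R)\,K*(\sigma|f_\rho|)\quad\text{in }S_R,
\]
where $K$ is the restriction of $\sigma|\partial^\alpha E_\kappa|$ to $\{R/4<r<4R\}$. By \eqref{E} and \eqref{s}, $\|K\|_4\le cR^{-1/2-[\alpha]}$, and the integral of $K$ over any horizontal plane is at most $cR^{-[\alpha]}$. We apply Young's inequality in $\R^3$ to the first convolution. For the second we apply it in the horizontal variables, which gives
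\[
\|K*(\sigma|f_\rho|)\|_{4,S_R}\le cR^{\frac14-[\alpha]}\int\|\sigma f_\rho(\cdot,y_3)\|_{4,\R^2}\,dy_3\le cR^{\frac14-[\alpha]}\rho^{\frac14-\mu}.
\]
Hence $J_\rho\le c(\rho/R)^{1-\mu}+c(\rho/R)^{5/4-\mu}$.

\smallskip
(ii) $\rho\ge16R$. Now $s(x-y)+s(y)=|x-y|+|y|-x_3\ge|y|$, so that $\sigma(x)\le c(R/\rho)\,\sigma(x-y)\sigma(y)$. The integral of $\sigma|\partial^\alpha E_\kappa|$ over $\{\rho/4<r<4\rho\}$ is at most $c\rho^{1-[\alpha]}$. Young's inequality gives $J_\rho\le c(R/\rho)^{\mu+1/2}$.

\smallskip
(iii) $R/16<\rho<16R$. Let $q=\partial^\beta f_\rho$, $|\beta|\le k$, and $h=G_\kappa q$. From $\sigma(x)\le\sigma(x-y)\sigma(y)$ and Young's inequality,
\[
\|\sigma h\|_{4,B_{4R}}\le cR\|\sigma q\|_4,\qquad\|\sigma\nabla h\|_{4,B_{4R}}\le cR^{1/2}\|\sigma q\|_4 .
\]
For $R\geq2$ let $\phi$ be the product of $\sigma$ with a standard cut-off function equal to $1$ in $S_R$ and supported in $\{R/4<r<4R\}$. For $R=1$ take $\phi\in C_0^\infty(B_4)$ equal to $1$ in $B_2$. By \eqref{s}, $|\nabla\phi|\le c\sigma R^{-1/2}$ and $|L_\kappa\phi|\le c\sigma/R$. Thus $\|L_\kappa(\phi h)\|_4\le c\|\sigma q\|_4$. The Marcinkiewicz multiplier theorem gives $\|\partial_3(\phi h)\|_4\le c\|L_\kappa(\phi h)\|_4$, whence $\|\sigma\partial_3h\|_{4,S_R}\le c\|\sigma q\|_4$. These three estimates for $h$ show that $J_\rho\le c$.

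\smallskip
Summing over $\rho$ proves boundedness. Finally, a bounded family of functions supported in a fixed ball is mapped into a bounded subset of $W^{k+2,4}_{\rm loc}\cap A^{k+1}_{\mu',1}$, for any $\mu'\in(\mu,1)$. Such a set is relatively compact in $A^{k+1}_{\mu,1}$.
\end{proof}

Let $T=\nabla\Delta^{-1}$ be the convolution with $x/(4\pi r^3)$, and let $T\Div$ be the corresponding singular integral operator.

\begin{lemma}\label{L42}
For $0\le\mu<1$ the operators $T:A^1_{\mu+1/2,1}\to A^1_{\mu,0}$ and $T\Div:A^1_{\mu,1}\to A^1_{\mu,0}$ are bounded.
\end{lemma}
\begin{proof}
Let $f$ have norm one in the relevant space. We decompose it as before and estimate on $S_R$. If $\rho\le R/16$ or $\rho\ge16R$, we use the decay of the kernels and the first inequality in \eqref{emb}. The contribution of $f_\rho$ to the derivative of order $\alpha$ is pointwise bounded, for the two operators respectively, by
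\[
c\max\{R,\rho\}^{-2-|\alpha|}\rho^{\frac32-\mu}\qquad\text{and}\qquad c\max\{R,\rho\}^{-3-|\alpha|}\rho^{2-\mu}.
\]
In both cases the sum is at most $cR^{-1/2-\mu-|\alpha|}$. This suffices, since $|S_R|^{1/4}\le cR^{3/4}$.

For the remaining $\rho$, put $q=\partial^\alpha f_\rho$. The Calder\'on--Zygmund inequality disposes of $T\Div$. For $T$, note that $\int_\R r^{-2}dx_3=\pi/|x'|$. We use Young's inequality in $x_3$, then the Hardy--Littlewood--Sobolev inequality in $\R^2$, and then H\"older's inequality with $\sigma\ge1+|x'|^2/(4\rho)$ on $S_\rho$:
\[
\|Tq\|_4\le c\Big(\int_{\R^2}\|q(x',\cdot)\|_{4,\R}^{4/3}\,dx'\Big)^{3/4}\le c\rho^{1/2}\|\sigma q\|_4\le cR^{\frac12-\mu-[\alpha]} .\qedhere
\]
\end{proof}

\begin{lemma}\label{L43}
{\rm (a)} For $k=1,2$ there is a bounded linear map $H_\kappa:W^{k-1/4,4}(\partial\Omega)\to A^k_{1,1}(\Omega)$ such that $h=H_\kappa b$ satisfies $L_\kappa h=0$ in $\Omega$ and $h=b$ at $\partial\Omega$.

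{\rm (b)} There is a linear map $H$ on vector fields $b\in W^{3/4,4}(\partial\Omega)$ such that $z=Hb$ satisfies $L_1z+\nabla\Pi=0$ and $\Div z=0$ in $\Omega$, $z=b$ at $\partial\Omega$, and $\|(0,0,z)\|_{X_{1/4}(\Omega)}\le c\|b\|_{W^{3/4,4}}$.
\end{lemma}
\begin{proof}
Each problem has a unique solution in $L^6(\Omega)$ with gradient in $L^2(\Omega)$, and these norms are bounded by $c\|b\|_{W^{1/2,2}}$; see \cite[\S\S VII.1--2]{GaB} for the Oseen system. Local regularity bounds $h$ in $W^{k,4}$ and $z$ in $W^{1,4}$ on bounded parts of $\Omega$. It also bounds all their derivatives on compact subsets of $\Omega$.

Now $\eta h=G_\kappa q$ with $q\in C_0^\infty$, so (a) follows from \eqref{E} and Remark \ref{R1}. Likewise, $L_1(\eta z)+\nabla(\eta\Pi)=q$ and $\Div(\eta z)=q_0$, with $q,q_0\in C_0^\infty$. Therefore $\eta z=n-T\Div n+Tq_0$ with $n=G_1q$, and $\curl(\eta z)=\curl n$. Lemmas \ref{L41} and \ref{L42} with $\mu=\frac34$ give (b).
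\end{proof}

\begin{proposition}\label{P4}
There are linear operators $\cS_0$ and $\cS$, the same for $\gamma=0$ and $\gamma=\frac14$, with the following properties.

{\rm (a)} $\cS_0:Y_\gamma\to X_\gamma$ is bounded, and $\cS_0D$ is the only solution in $X_0$ of \eqref{lin} in $\R^3$.

{\rm (b)} $\cS:Y_\gamma(\Omega)\times W^{3/4,4}(\partial\Omega)\times W^{3/4,4}(\partial\Omega)^3\to X_\gamma(\Omega)$ is bounded, and $\cS(D,b_1,b_2)$ solves \eqref{lin} in $\Omega$ with $(\theta,a,w)=(b_1,0,b_2)$ at $\partial\Omega$.

{\rm (c)} The restriction of $\cS(\cdot,0,0)$ to the data vanishing outside a fixed ball is compact.
\end{proposition}
\begin{proof}
Define $\cS_0$ by
\[
\theta=\Div G_\kappa F,\qquad a=G_1(\theta+f),\qquad w=n-T\Div n-T\partial_3a,\quad n=G_1g .
\]
Since $\curl w=\curl n$, part (a) follows from Remark \ref{R2} and from Lemmas \ref{L41} and \ref{L42} with $\mu=\gamma$ and $\mu=\frac12+\gamma$.

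For (b), fix a linear extension into $\Omega_0$ that is locally bounded in $W^{k,4}$ for $k=0,1,2$. We apply the same three formulas in succession to the extended functions. After each step we correct the boundary value, using $H_\kappa$, $H_1$ and $H$ respectively.

Finally, $\cS(D,0,0)$ is a bounded linear function of $G_\kappa F$, $G_1f$ and $G_1g$. Hence (c) follows from Lemma \ref{L41}.
\end{proof}

\section{The Buoyant Wake}
We first construct the profile of the wake. The equations below are the similarity equations for an axisymmetric plume in a stream; cf.\ \cite{Af,RD}.

\begin{lemma}\label{L51}
There are $Q_0,c_0>0$, depending only on $\kappa$, such that for $|Q|\le Q_0$ the problem
\begin{equation}\label{ode}
\begin{gathered}
\kappa\xi\Theta'+P\Theta=0,\qquad(\xi W')'+PW'+\Theta=0,\qquad P(\xi):=\xi+\int_0^\xi W,\\
4\pi\int_0^\infty(1+W)\,\Theta\,d\xi=Q
\end{gathered}
\end{equation}
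has a solution in $C^\infty[0,\infty)$ with $|W^{(j)}|+|\Theta^{(j)}|\le c(j)|Q|e^{-c_0\xi}$ for all $j\geq0$. Both $W$ and $\Theta$ have the sign of $Q$, and
\begin{equation}\label{W0}
W(0)=\frac{Q}{4\pi}\,\frac{\log\kappa}{\kappa-1}+O(Q^2),
\end{equation}
where the second fraction equals $1$ if $\kappa=1$.
\end{lemma}
\begin{proof}
Let $W$ be continuous with $|W|\le\frac12$. Then $P(\xi)/\xi=1+\int_0^1W(t\xi)\,dt$ lies in $[\frac12,\frac32]$. Put $I(\xi)=\int_0^\xi P(t)\,dt/t$ and
\[
\Theta=\frac{Q\,e^{-I/\kappa}}{4\pi\int_0^\infty(1+W)e^{-I/\kappa}},\qquad
\widetilde W(\xi)=\int_\xi^\infty\!\!\int_0^1e^{I(ty)-I(y)}\,\Theta(ty)\,dt\,dy .
\]
A fixed point of $W\mapsto\widetilde W$ solves \eqref{ode}. The last integrand is bounded by $c|Q|e^{-c_0y}$, with $c_0=\frac12\min\{1,1/\kappa\}$. Changing $W$ by $\epsilon$ in the uniform norm changes $I(y)$ by at most $\epsilon y$, and hence the integrand by at most $c|Q|\epsilon(1+y)e^{-c_0y}$. For small $|Q|$ the map is thus a contraction of the ball $\{|W|\le\frac12\}$ into itself.

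Smoothness and the bounds on the derivatives follow by induction from the two formulas, which also give the signs. Evaluating $\widetilde W(0)$ at $W=0$ yields \eqref{W0}.
\end{proof}

Let $\Phi$ be defined by $\Phi(0)=0$ and $\xi\Phi'=\xi W-\int_0^\xi W$. In $\R^3\setminus\{0\}$ we set
\[
\xi=s/2,\qquad U_Q=(\theta_Q,a_Q,w_Q):=\big(\Theta(\xi)/r,\ W(\xi),\ \nabla[\Phi(\xi)]\big),\qquad u_Q=(1+a_Q)e_3+w_Q .
\]

\begin{lemma}\label{L52}
We have $U_Q\in X_0(\Omega)$, with norm at most $c|Q|$. The triple $U_Q$ solves \eqref{lin} in $\Omega$ with data $\cN(U_Q,U_Q)+D_Q$, where $D_Q=(F_Q,0,g_Q)\in Y_{1/4}(\Omega)$. Moreover, the flux of $\theta_Qu_Q-\kappa\nabla\theta_Q-F_Q$ through every sphere $\partial B_R$ equals $Q$.
\end{lemma}
\begin{proof}
We have $|\Phi^{(j)}|\le c|Q|(1+\xi)^{-j}$ for $j=1,2$, and $(\xi\Phi')'=\xi W'$. By \eqref{s} and \eqref{ds} this implies $|\partial^\alpha w_Q|\le c|Q|r^{-1/2-[\alpha]}\sigma^{-1/2}$ in $\Omega$ for $|\alpha|\le1$; for the vertical derivative one uses $\partial_3w_Q=-\nabla(\xi\Phi'/r)$. The first assertion now follows from Lemma \ref{L51} and Remark \ref{R1}.

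Next, we have the identities
\[
|\nabla\xi|^2=\nabla r\cdot\nabla\xi=-\partial_3\xi=\xi/r,\qquad\Delta[h(\xi)]=(\xi h')'/r .
\]
They give $\Div w_Q=-\partial_3a_Q$ and
\[
u_Q\cdot\nabla\xi=-P/r,\qquad u_Q\cdot\nabla r=(1+W)(1-2\xi/r)+\xi\Phi'/r .
\]
With the help of \eqref{ode} we obtain
\begin{align*}
u_Q\cdot\nabla a_Q-\Delta a_Q&=\theta_Q,\\
u_Q\cdot\nabla\theta_Q-\kappa\Delta\theta_Q&=r^{-3}\xi\big(2(1+W)\Theta-\Phi'\Theta+2\kappa\Theta'\big)=\Div F_Q,\\
a_Q\,\partial_3w_Q&=\nabla(J/r)+g_Q,
\end{align*}
where
\[
F_Q=-\frac{x}{r^3}\int_\xi^\infty\!\big(2(1+W)\Theta-\Phi'\Theta+2\kappa\Theta'\big),\qquad J=\int_\xi^\infty\! tWW'\,dt,\qquad g_Q=\frac{x}{r^3}\,(J+\xi W\Phi').
\]
Since $w_Q$ is a gradient, these are the required equations. The derivatives of order $\alpha$ of $F_Q$ and $g_Q$ are $O(r^{-2-[\alpha]}e^{-c\xi})$, so $D_Q\in Y_{1/4}(\Omega)$.

Finally, the flux in the statement does not depend on $R$. The area element on $\partial B_R$ is $4\pi R\,d\xi$. Letting $R\to\infty$, we find that the flux equals $4\pi\int_0^\infty(1+W)\Theta=Q$.
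\end{proof}

The next result shows that $U_Q$ is the far field of every solution that is small at infinity. Nothing is assumed about the size of the solution near the body.

\begin{proposition}\label{P5}
There is $\delta_0>0$ with the following property. Let $U\in X_0(\Omega)$ be a smooth solution of \eqref{lin} in $\Omega$ with $D=\cN(U,U)$, and let $|U|_{0,\Lambda}\le\delta_0$ for some dyadic $\Lambda\ge2R_*$. Then its heat flux satisfies $|Q|\le Q_0$, and $U-U_Q\in X_{1/4}(\Omega)$.
\end{proposition}
\begin{proof}
Taking $\chi=\chi_\Lambda$ in \eqref{Q} and using \eqref{emb}, we get $|Q|\le c\delta_0$. Thus $U_Q$ is defined, and $|U_Q|_{0,\Lambda}\le c\delta_0$.

Let $Z=\eta(U-U_Q)\in X_0$. By Lemma \ref{L52}, $Z$ solves \eqref{lin} in $\R^3$ with data
\[
(1-\chi_\Lambda)\big[\cN(Z,U)+\cN(U_Q,Z)-D_Q\big],
\]
up to an error of class $C_0^\infty$ in each of the four equations. By the divergence theorem, the integral of the error in the first equation is the difference of the fluxes of $\theta u-\kappa\nabla\theta$ and $\theta_Qu_Q-\kappa\nabla\theta_Q-F_Q$. This difference is zero, so that error is the divergence of a field in $C_0^\infty$. The error $q_0$ in the fourth equation is removed by subtracting $(0,0,Tq_0)\in X_{1/4}$. Proposition \ref{P4}(a) then gives
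\[
Z=Z_0+\mathcal TZ,\qquad Z_0\in X_{1/4},\qquad\mathcal TZ:=\cS_0\big((1-\chi_\Lambda)[\cN(Z,U)+\cN(U_Q,Z)]\big).
\]
By \eqref{bil}, the linear operator $\mathcal T$ has norm at most $c\delta_0$ both in $X_0$ and in $X_{1/4}$, with $c$ independent of $\Lambda$. If $c\delta_0\le\frac12$, then $Z=\sum_{j\ge0}\mathcal T^jZ_0\in X_{1/4}$.
\end{proof}

\section{Existence at Arbitrary Reynolds Number}
We need one more ingredient: a bound for \emph{all} isothermal flows. For $\tau\in[0,1]$, let $\mathcal K_\tau$ be the set of smooth solutions of
\begin{equation}\label{iso}
L_1v+v\cdot\nabla v+\nabla p=0,\quad\Div v=0\quad\text{in }\Omega,\qquad v=-\tau e_3\quad\text{at }\partial\Omega,
\end{equation}
with $\nabla v\in L^2(\Omega)$ and $v\in L^6(\Omega)$. We shall use two known results.
\begin{itemize}
\item[(A)] Each $v\in\mathcal K_\tau$ belongs to $L^q(\Omega)$ for all $q>2$, and its pressure, up to a constant, belongs to $L^q(\Omega)$ for all $q>\frac32$; see \cite{Ba} and \cite[Chapter X]{GaB}.
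\item[(B)] The Oseen tensor $\mathbf E$ satisfies $|\mathbf E|\le c/r$, $|\nabla\mathbf E|\le cr^{-3/2}$ for $r\ge1$, $\nabla\mathbf E\in L^{7/5}(\R^3)$, and $\|\mathbf E*g\|_{12/5}\le c\|g\|_{12/11}$; see \cite[\S\S VII.3--4]{GaB}.
\end{itemize}
For a single solution, the decay in the next lemma is known \cite{Ba,Cl,Fi}. We need it to be uniform, and therefore give a proof, which adapts the arguments of \cite[Chapter X]{GaB}.

\begin{lemma}\label{L61}
We have $\mathcal K_0=\{0\}$. There is a constant $c=c(\Omega)$ such that $\|\curl v\times v\|_{0,7/4,1}\le c$ for all $v\in\mathcal K_\tau$ and all $\tau\in[0,1]$.
\end{lemma}
\begin{proof}
All constants below are independent of $v$ and $\tau$.

\emph{Step 1.} Let $V$ be Hopf's extension. This is a smooth solenoidal field with bounded support, equal to $-e_3$ at $\partial\Omega$, such that $\||V||z|\|_2\le\frac12\|\nabla z\|_2$ for all $z$ vanishing at $\partial\Omega$. By (A) and a cut-off argument, we may test \eqref{iso} with $z=v-\tau V$. We get
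\[
\|\nabla z\|_2^2=\tau\int(z\cdot\nabla z)\cdot V-\tau\int\big(\nabla V:\nabla z+(\partial_3V+\tau V\cdot\nabla V)\cdot z\big).
\]
Hence $\|\nabla v\|_2+\|v\|_6\le c\tau$, and in particular $\mathcal K_0=\{0\}$. By local regularity, $v$ and each of its derivatives are uniformly bounded in $\Omega$.

Any sequence in $\bigcup_\tau\mathcal K_\tau$ has a subsequence converging weakly, and locally smoothly, to an element of the same set. The right side of the above identity passes to the limit, so the gradients converge strongly in $L^2$. Consequently $\|\nabla v\|_{2,\{r>t\}}$ and $\|v\|_{6,\{r>t\}}$ tend to zero as $t\to\infty$, uniformly in $v$. The same is then true of $m(t):=\sup_{r\ge t}|v|$.

\emph{Step 2.} We cut $v$ off near the body and correct the divergence, which is possible since $v$ has zero flux. We obtain a smooth solenoidal field in $\R^3$, still denoted by $v$ and unchanged outside $B_{2R_*}$. It solves the momentum equation with a force $f$ that is supported in $\overline{B_{2R_*}}$ and uniformly bounded. Thus $v=\mathbf E*(f-v\cdot\nabla v)$, and by (B)
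\[
\|v\|_{12/5}\le c(t)+c\,\|\nabla v\|_{2,\{r>t\}}\|v\|_{12/5}.
\]
The left side is finite by (A). Choosing $t$ large, we infer that $\|v\|_{12/5}\le c$.

Next we write $v\cdot\nabla v=\Div(v\otimes v)$, move the derivative onto $\mathbf E$, and split the convolution at $|y|=t/2$. For large $t$ this gives
\[
m(t)\le\frac ct+c\,t^{-3/2}\|v\|_{2,B_{t/2}}^2+c\,\|v\|^2_{7,\{r>t/2\}}\le\frac ct+c\,m(t/2)^{46/35}.
\]
Since $m(t)\to0$ uniformly, $t\,m(t)\le c+\frac12\,(t/2)\,m(t/2)$ for all $t$ beyond a fixed value. Therefore $|v|\le c/(1+r)$. By interior estimates for the Stokes system, $\omega:=\curl v$ obeys the same bound.

\emph{Step 3.} From $L_1\omega=\curl(f-\omega\times v)$ we get $|\omega|\le c\,|\nabla E_1|*(|f|+|\omega||v|)$. For $K>0$ let $\phi_K=\exp(\frac14\min\{s,K\})$. Then $\phi_K(x)\le e^{s(x-y)/4}\phi_K(y)$, and $e^{s/4}\nabla E_1\in L^{7/5}(\R^3)$. Hence
\[
\|\phi_K\omega\|_\infty\le c(t)+c\,\|v\|_{7/2,\{r>t\}}\|\phi_K\omega\|_\infty .
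\]
We choose $t$ large and let $K\to\infty$, to obtain $|\omega|\le ce^{-s/4}$. Together with Step 2, this gives $|\omega||v|\le c(1+r)^{-7/4}e^{-s/16}$. The lemma follows from Remark \ref{R1}.
\end{proof}

We are now ready to prove our main existence result.

\begin{theorem}\label{T2}
Let $\Omega$ be any smooth exterior domain and let $\kappa>0$. There is $\varepsilon_0=\varepsilon_0(\Omega,\kappa)>0$ such that the following holds for every smooth $\theta_*$ with $\|\theta_*\|_{C^1(\partial\Omega)}<\varepsilon_0$.

\smallskip\noindent{\rm (a) Existence.} Problem \eqref{B} has a solution $(u,p,\theta)\in C^\infty(\overline\Omega)$ such that $u$ is bounded and $u(x)\to e_3$ uniformly as $|x|-x_3\to\infty$.

\smallskip\noindent{\rm (b) Asymptotic structure.} Its heat flux satisfies $|Q|\le Q_0$. With $W,\Theta,\Phi$ the corresponding profiles and $\xi=\frac12(|x|-x_3)$, we have in $\Omega$
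\begin{align*}
|\theta-\Theta(\xi)/r|&\le c\,r^{-5/4}\sigma^{-1},\\
|u_3-1-W(\xi)|&\le c\,(r^{-1/4}\sigma^{-1}+r^{-3/4}),\\
|u_i-\partial_i[\Phi(\xi)]|&\le c\,r^{-3/4},\qquad i=1,2 .
\end{align*}

\smallskip\noindent{\rm (c) Persistence of the wake.} As $R\to\infty$,
\[
u(0,0,R)\to(1+W(0))\,e_3,\qquad\int_{\Omega\cap B_R}|\nabla u|^2=4\pi R\int_0^\infty\xi\,W'(\xi)^2\,d\xi+O(R^{3/4}).
\]
If $\theta_*\not\equiv0$ does not change sign, then $Q$ and $W(0)$ are non-zero and have the sign of $\theta_*$.
\end{theorem}

\begin{proof}
In $X_0(\Omega)$ consider the equation
\begin{equation}\label{fix}
\cF(U):=U-\cS(\cN(U,U),0,0)=\cS(0,\theta_*,-\tau e_3),\qquad\tau\in[0,1].
\end{equation}
By Section 4, a solution $U$ yields a weak solution $(u,\theta)\in W^{1,4}_{\rm loc}(\overline\Omega)$ of the differential equations in \eqref{B}. It satisfies $u=(1-\tau)e_3$ and $\theta=\theta_*$ at $\partial\Omega$, and $\theta\to0$ at infinity. By elliptic regularity $u,p,\theta$ are smooth in $\overline\Omega$, and then so are $a$ and $w$. Our task is to solve \eqref{fix} for $\tau=1$.

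By Proposition \ref{P4} and \eqref{bil}, we can fix $\delta\in(0,\delta_0]$, independent of $\Lambda$, such that the map
\[
\mathcal B_\Lambda(U):=\cS\big((1-\chi_\Lambda)\cN(U,U),0,0\big)
\]
has Lipschitz constant at most $\frac12$ on the set $\{|U|_{0,\Lambda}\le\delta\}$.

We first examine the solutions of \eqref{fix} with $\theta_*=0$ and $|U|_{0,\Lambda}\le\delta$. The maximum principle gives $\theta=0$. Thus $Q=0$ and $U_Q=0$, and Proposition \ref{P5} shows that $U\in X_{1/4}(\Omega)$. In particular $a\to0$ at infinity. Since $u\cdot\nabla a=\Delta a$ in $\Omega$ and $a=0$ at $\partial\Omega$, we get $a=0$. So $v=w$ solves \eqref{iso}.

By \eqref{int}, $\|\curl v\|_{2,S_R\cap\Omega}\le cR^{-1/4}$. The field $\eta v$ therefore has divergence and curl in $L^2(\R^3)$, and it tends to zero at infinity. It follows that $\nabla v\in L^2$ and $v\in L^6$, that is, $v\in\mathcal K_\tau$. Now $\cN(U,U)=(0,0,-\curl v\times v)$. From Lemma \ref{L61}, Proposition \ref{P4}(b) and \eqref{fix} we conclude that
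\begin{equation}\label{ap}
\|U\|_{X_0(\Omega)}\le\|U\|_{X_{1/4}(\Omega)}\le M,\qquad|U|_{0,\Lambda}\le M\Lambda^{-1/4},
\end{equation}
with $M$ independent of $U$, $\tau$ and $\Lambda$. Moreover, $U=0$ if $\tau=0$.

We now fix $\Lambda$ so large that $M\Lambda^{-1/4}<\delta$, and define the bounded open set
\[
\cO=\{U\in X_0(\Omega):\ \|U\|_{X_0(\Omega)}<M+1,\ \ |U|_{0,\Lambda}<\delta\}.
\]
On $\overline\cO$, the map $U\mapsto U-\cF(U)$ is the sum of the contraction $\mathcal B_\Lambda$ and of $U\mapsto\cS(\chi_\Lambda\cN(U,U),0,0)$. The latter is compact by Proposition \ref{P4}(c). The sum is thus a strict set-contraction. For such maps $\cF(\partial\cO)$ is closed, and the degree $\deg(\cF,\cO,\cdot)$ is defined and locally constant on its complement, with the usual properties of the Leray--Schauder degree \cite[\S9]{De}.

By \eqref{ap}, the segment $\{\cS(0,0,-\tau e_3):0\le\tau\le1\}$ does not meet $\cF(\partial\cO)$. Its end point $0$ has the single preimage $U=0$, near which $\cF(U)=U+O(\|U\|^2)$. Hence the degree equals $1$ on the whole segment, and therefore in a neighborhood of $\cS(0,0,-e_3)$. That neighborhood contains $\cS(0,\theta_*,-e_3)$ if $\varepsilon_0$ is small. Thus \eqref{fix} has a solution $U\in\cO$ for $\tau=1$. By \eqref{emb}, $|u-e_3|\le c(\sigma^{-1}+r^{-1/2})$, which completes the proof of (a).

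Proposition \ref{P5} gives $U-U_Q\in X_{1/4}(\Omega)$. Part (b) follows from \eqref{emb}, since $\partial_3[\Phi(\xi)]=-\xi\Phi'/r=O(1/r)$.

The first limit in (c) is a consequence of (b). For the second, H\"older's inequality and \eqref{int} show that $\nabla(a-a_Q)$ and $\nabla w$ have $L^2$ norm $O(R^{1/4})$ on $\Omega\cap B_R$. On the other hand,
\[
\int_{\partial B_R}|\nabla a_Q|^2=4\pi\int_0^R\xi\,W'(\xi)^2\,d\xi ,
\]
and the formula follows. The statement on the signs comes from Lemma \ref{L31}, applied to $\pm\theta$, and Lemma \ref{L51}.
\end{proof}

\begin{remark}
A half-turn about a horizontal axis, combined with $\theta\to-\theta$, leaves the differential equations in \eqref{B} unchanged and reverses the stream. Theorem \ref{T2} therefore covers upward and downward streams, past heated or cooled bodies.
\end{remark}

\begin{remark}
The smallness of $\theta_*$ and the vertical direction of the stream are both used in the proof of Theorem \ref{T2}. We do not prove existence for large $\theta_*$, for an oblique stream, or for a liquid at rest at infinity. Theorem \ref{T1} does apply in those cases, and shows that any solution past a heated body must have infinite Dirichlet integral.
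\end{remark}

\end{document}
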